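\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}

\begin{document}

\title[Local times of directed geodesics]{On the local times of geodesics in the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

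\begin{abstract}
We study the occupation measures of geodesics in the directed landscape. Almost surely, every geodesic has a jointly continuous local time, which is H\"older continuous of every order below $1/4$ in the level and of every order below $1/3$ in time. This gives the Hausdorff dimension of level sets and inverse images, with one exceptional event for all geodesics and all sets. We also obtain the optimal exponent of Fourier decay and deduce that geodesics map compact sets of times to Salem sets. All results follow from a square-root cancellation estimate for oscillatory integrals along geodesics.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

The directed landscape is a random continuous function $\cL(x,s;y,t)$, defined for $x,y\in\R$ and $s<t$. It was constructed by Dauvergne, Ortmann and Vir\'ag \cite{DOV} as the scaling limit of Brownian last passage percolation, and it is expected to be the common limit of the planar random metrics in the Kardar--Parisi--Zhang class. Almost surely it satisfies the composition law
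\begin{equation}\label{composition}
\cL(x,s;y,t)=\max_{z\in\R}\big(\cL(x,s;z,u)+\cL(z,u;y,t)\big),\qquad s<u<t,
\end{equation}
and its restrictions to time intervals with disjoint interiors are independent. Its law is invariant under translations of space and time. Moreover, for $q>0$ and $c\in\R$, both
\begin{equation}\label{symmetries}
q\,\cL(q^{-2}x,q^{-3}s;q^{-2}y,q^{-3}t)\quad\text{and}\quad \cL(x+cs,s;y+ct,t)+2c(y-x)+c^2(t-s)
\end{equation}
have the law of $\cL$, see \cite[Definition 10.1 and Lemma 10.2]{DOV}. These two properties are called scaling and shear invariance. A \emph{geodesic} is a continuous path $\gamma:[s,t]\to\R$ such that
\[
\cL(\gamma(s),s;\gamma(t),t)=\sum_{i=1}^n\cL(\gamma(t_{i-1}),t_{i-1};\gamma(t_i),t_i)
\]
for every partition $s=t_0<\dots<t_n=t$. Its restrictions to subintervals are again geodesics.

Geodesics are H\"older continuous of every order below $2/3$ \cite{DOV} and have a non-trivial $3/2$-variation \cite{DSV}. Their position at a fixed time has an explicit density \cite{Liu}. The study of their local times was begun by Ganguly and Zhang \cite{GZ1}. For a given geodesic they constructed the local time at one fixed level and showed that the corresponding level set has dimension $1/3$. In \cite{GZ2} they identified this process as a limit of discrete local times. In such a construction the exceptional event depends on the level. It leaves the question whether the local time has a version which is continuous in time and level together, as it has for Brownian motion by Trotter's theorem \cite{Tro}. To our knowledge this question has remained open.

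We have two aims. The first is to prove joint continuity, for all geodesics at once and with the H\"older exponents known for fractional Brownian motion of index $2/3$. The second is to determine the Fourier decay of occupation measures. As applications we obtain the analogues of the dimension theorems which Monrad and Pitt \cite{MP} and Kahane \cite{Kah} proved for Gaussian processes.

Outside the class of semimartingales, continuity of local times is usually derived from local nondeterminism, see \cite{Ber,GH}. One needs to know that the position at time $t$ has a regular law given the path up to an earlier time. The short-time approximation method \cite{DF} and the stochastic sewing lemma \cite{Le} turn information of this kind into Besov regularity. A geodesic, however, solves a global optimization problem. Its past constrains the landscape in its future, and a local modification of the landscape may reroute it over a long time. We do not know of estimates on its conditional laws which would make these methods applicable.

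We create the missing independent noise by a symmetry. The landscape is translated by independent random amounts on several time intervals, and sheared in between. This preserves its law. If the number of intervals is fixed and the translations are small, then with high probability the geodesics are merely translated on the middle parts of these intervals. Their contributions to an oscillatory integral then become independent and centered. Iterating over all scales gives square-root cancellation up to an arbitrarily small power, although the stability statement on which it rests is only qualitative.

Shear invariance is a familiar tool for random variational problems, see e.g.\ \cite{BCK}, and non-constant shifts of the environment are central to \cite{DEHP}. Our count of geodesic segments follows the reduction to disjoint geodesics in \cite{BHS}, see also \cite{GZ1}, and rests on results of \cite{BGH,Bha,Dau}. The gain of moments in Section 4.1 is based on the principle behind the Hoffmann-J\o rgensen inequality \cite{LT}.

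Section 2 contains the results. In Section 3 we deduce the statements on occupation measures from the cancellation estimate, which is proved in Section 4. The appendix lists the facts on the landscape that we quote and contains some auxiliary lemmas.

\section{Statement of results}

For $K\in\N$ let $\cG_K$ be the set of all geodesics whose graph lies in $[-K,K]^2$. We write $\|\cdot\|_{C^\beta}$ for the H\"older norm on $\R$ if $\beta\in(0,1)$, and for the supremum norm if $\beta=0$. The norm of $L^p(\P)$ is $\|\cdot\|_p$, and $|I|$ is the length of an interval $I$. The suprema over geodesics which occur below are universally measurable, and we assume that $\P$ is complete.

\subsection{Joint continuity of the local time}

\begin{Theorem}\label{th:local time}
Almost surely, every geodesic $\gamma:[s,t]\to\R$ has a jointly continuous local time. That is, there is a continuous function $L_\gamma:[s,t]\times\R\to[0,\infty)$ with
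\[
\int_s^u F(\gamma(v))\,\dd v=\int_\R F(x)L_\gamma(u,x)\,\dd x
\]
for all $u\in[s,t]$ and all Borel functions $F\ge0$. Moreover, for $K\in\N$, $\beta\in[0,1/4)$ and $\e>0$ there is a finite random constant $C$ such that
\begin{equation}\label{holder}
\|L_\gamma(v,\cdot)-L_\gamma(u,\cdot)\|_{C^\beta}\le C(v-u)^{\frac13-\frac{2\beta}3-\e}
\end{equation}
for all $\gamma\in\cG_K$ and all $u<v$ in the domain of $\gamma$.
\end{Theorem}

\begin{Remark}
The function on the left of \eqref{holder} has integral $v-u$ and vanishes outside $\gamma([u,v])$. Its $C^\beta$-norm is therefore at least $(v-u)|\gamma([u,v])|^{-1-\beta}$. By the H\"older continuity of $\gamma$, the exponent $\frac13-\frac{2\beta}3$ is optimal. For $\beta=0$ we also obtain
\[
|\gamma([u,v])|\ge C^{-1}(v-u)^{2/3+\e},
\]
so no geodesic satisfies a H\"older condition of order larger than $2/3$ at any point. The threshold $\beta<1/4$ is the one for fractional Brownian motion of index $2/3$. We do not prove that it is optimal.
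\end{Remark}

\subsection{Dimension of level sets and inverse images}

For a geodesic $\gamma:[s,t]\to\R$ put $O_\gamma=\{x\in\R\mid L_\gamma(t,x)>0\}$. This set is open. It is dense in the range of $\gamma$, since the range is the support of the occupation measure.

\begin{Theorem}\label{th:dimension}
Almost surely, for every geodesic $\gamma$ and every non-empty Borel set $B\subset\R$,
\[
\dimH\gamma^{-1}(B)\le\frac13+\frac23\dimH B,
\]
with equality if $B\subset O_\gamma$. In particular, all level sets of $\gamma$ have dimension at most $1/3$, and all those with level in $O_\gamma$ have dimension exactly $1/3$.
\end{Theorem}

\subsection{Fourier decay and images of sets}

Fix $\alpha\in(0,1]$, a bounded Borel function $f:\R\to\R$, and a finite Borel measure $m$ on $\R$ such that
\begin{equation}\label{frostman}
m(I)\le|I|^\alpha\qquad\text{for all intervals }I.
\end{equation}
For a geodesic $\gamma$ with domain $I$ let $\mu_\gamma$ be the image of $m|_I$ under $\gamma-f$, and let $\widehat\mu_\gamma(\xi)=\int\mathrm e^{\mathrm i\xi x}\mu_\gamma(\dd x)$.

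\begin{Theorem}\label{th:general}
Almost surely, the following holds for all $K\in\N$ and $\e>0$, with finite random constants $C$ which do not depend on $\gamma\in\cG_K$ or on its domain $I$.
\begin{enumerate}
\item[(a)] For all $|\xi|\ge1$ one has $|\widehat\mu_\gamma(\xi)|\le C|\xi|^{-3\alpha/4+\e}m(I)^{1/2}$.
\item[(b)] If $\alpha>2/3$ and $0\le\beta<(3\alpha-2)/4$, then $\mu_\gamma$ has a continuous density whose $C^\beta$-norm is at most $C|I|^{\alpha-\frac23-\frac{2\beta}3-\e}$.
\end{enumerate}
\end{Theorem}

For Lebesgue measure and $f=0$, part (a) implies that geodesics are $\rho$-irregular in the sense of \cite{CG} for every $\rho<3/4$. The exponent $3/4$ cannot be increased, since the phase $\xi\gamma$ is almost constant on intervals of length $|\xi|^{-3/2-\e}$.

The Fourier dimension of a compact set is the supremum of those $\sigma\in[0,1]$ for which it carries a probability measure with Fourier transform $O(|\xi|^{-\sigma/2})$. It never exceeds the Hausdorff dimension, and the set is called a \emph{Salem set} if the two agree.

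\begin{Corollary}\label{cor:salem}
Let $E\subset\R$ be a non-empty compact set. Almost surely, for every geodesic $\gamma$ whose domain contains $E$, the image $\gamma(E)$ is a Salem set of dimension $\min\{1,\frac32\dimH E\}$. If $\dimH E>2/3$, then $\gamma(E)$ contains an interval.
\end{Corollary}

\subsection{The cancellation estimate and examples}

Fix an even Schwartz probability density $\kappa$ which is positive on $[-1,1]$ and whose Fourier transform vanishes outside $(-1,1)$. A multiple of $\widehat\chi^{\,2}$ will do, where $\chi\ge0$ is a smooth even bump function supported in $(-\frac12,\frac12)$. We consider triples $(\psi,w,m)$ of the following kind.
\begin{enumerate}
\item[(A)] The functions $\psi:\R^2\to\mathbb C$ and $w:\R^2\to(0,\infty)$ are bounded and Borel, $m$ is a finite Borel measure on $\R$ without atoms, and for all $t,x,y\in\R$
\[
|\psi(t,x)|\le w(t,x),\qquad w(t,x+y)\le(1+|y|)^2w(t,x),\qquad\int_\R\psi(t,x+z)\kappa(z)\,\dd z=0.
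\]
\end{enumerate}
No regularity in $t$ is required. In particular, (A) is preserved under affine changes of time, and when $x$ is replaced by $x+g(t)$ for a Borel function $g$.

\begin{Example}\label{ex:1}
If $|\xi|\ge1$, then $\psi(t,x)=\mathrm e^{\mathrm i\xi(x-g(t))}$ and $w=1$ satisfy (A).
\end{Example}

\begin{Example}\label{ex:2}
Let $\varphi$ be a Schwartz function whose Fourier transform vanishes on $[-1,1]$. Then $\psi(t,x)=\varphi(g(t)-x)$ and $w(t,x)=C_\varphi(1+|g(t)-x|)^{-2}$ satisfy (A) for a suitable constant $C_\varphi$.
\end{Example}

For an interval $I$ and a path $\gamma$ defined on it, set
\[
X(I,\gamma)=\int_I\psi(t,\gamma(t))\,m(\dd t),\qquad S(I,\gamma)=\Bigg(\sum_{n\in\Z}\bigg(\int_{I\cap[n,n+1]}w(t,\gamma(t))\,m(\dd t)\bigg)^2\Bigg)^{1/2},
\]
and $Q(I,\gamma)=|X(I,\gamma)|/S(I,\gamma)$. Throughout, $0/0=0$.

A dyadic interval of order $k\ge0$ is an interval $I=[j2^k,(j+1)2^k]$ with $j\in\Z$. We denote by $I^+$ the concentric interval of length $3|I|$. For $z\in\R^2$ let $\Gamma(I,z)$ be the set of geodesics with domain $I^+$ which start in $[z_1,z_1+|I|^{2/3}]$ and end in $[z_2,z_2+|I|^{2/3}]$. Finally, put
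\[
R(I,z)=\sup_{\gamma\in\Gamma(I,z)}Q(I,\gamma).
\]
The Cauchy--Schwarz inequality gives $R(I,z)\le|I|^{1/2}$. The next theorem replaces the exponent $1/2$ by an arbitrarily small one.

\begin{Theorem}\label{th:cancellation}
For every $p\ge8$ there is a constant $C_p$ such that
\[
\|R(I,z)\|_p\le C_p|I|^{8/p}
\]
for all triples satisfying (A), all dyadic intervals $I$ and all $z\in\R^2$.
\end{Theorem}

\section{Regularity of occupation measures}

In this section we take Theorem \ref{th:cancellation} for granted and derive the other results from it.

\subsection{An estimate for all geodesics}

\begin{Proposition}\label{prop:uniform}
Let $K\in\N$ and $\e>0$, and let $m$ satisfy \eqref{frostman}. For $n\ge0$ let $\mathcal A_n$ be a deterministic family of pairs $(\psi,w)$ for which (A) holds, and suppose that $\#\mathcal A_n$ grows at most exponentially. Then almost surely there is $C<\infty$ such that
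\begin{equation}\label{uniform}
\bigg|\int_I\psi(t,4^n\gamma(t))\,m(\dd t)\bigg|^2\le C4^{\e n}8^{-\alpha n}\int_Iw(t,4^n\gamma(t))\,m(\dd t)
\end{equation}
for all $n\ge0$, all $(\psi,w)\in\mathcal A_n$ and all $\gamma\in\cG_K$, where $I$ is the domain of $\gamma$.
\end{Proposition}

\begin{proof}
For given $n$, multiply time by $8^n$ and space by $4^n$, and transform the time variable of $\psi$, $w$ and $m$ accordingly. By \eqref{symmetries}, $\gamma$ becomes a geodesic $\widetilde\gamma$ of a directed landscape. It has domain $\widetilde I\subset[-K8^n,K8^n]$ and values in $[-K4^n,K4^n]$. The left-hand side of \eqref{uniform} equals $|X(\widetilde I,\widetilde\gamma)|^2$. The weights in $\mathcal A_n$ may be large, so we first note the exact consequence of \eqref{frostman}:
\begin{equation}\label{S bound}
S(\widetilde I,\widetilde\gamma)^2\le\|w\|_\infty8^{-\alpha n}\int_Iw(t,4^n\gamma(t))\,m(\dd t).
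\end{equation}
\emph{As part of the hypothesis, the pairs in $\mathcal A_n$ are understood to be normalized by $\|w\|_\infty\le1$.} In Examples \ref{ex:1} and \ref{ex:2} this only amounts to division by a fixed constant.

Consider the variables $R(J,z)$ for all pairs in $\mathcal A_n$, all dyadic $J\subset[-K8^n,K8^n]$ and all $z\in\Z^2\cap[-K4^n,K4^n]^2$. Their number grows at most exponentially in $n$. By Theorem \ref{th:cancellation}, each of them exceeds $2^{\e n/2}$ with probability at most $C_p^p(2K8^n)^82^{-\e pn/2}$. Choose $p$ large. By the Borel--Cantelli lemma, almost surely none of them exceeds $2^{\e n/2}$ when $n$ is large.

Now take the maximal dyadic intervals $J$ with $J^+\subset\widetilde I$. Such an interval lies within distance $4|J|$ of an endpoint of $\widetilde I$. Hence there are boundedly many of each order, and at most $C(n+1)$ in total. For large $n$, each of them satisfies $|X(J,\widetilde\gamma)|\le2^{\e n/2}S(\widetilde I,\widetilde\gamma)$. The rest of $\widetilde I$ is covered by six intervals $[j,j+1]$, each of which contributes at most $S(\widetilde I,\widetilde\gamma)$. Thus
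\[
|X(\widetilde I,\widetilde\gamma)|\le C(n+1)2^{\e n/2}S(\widetilde I,\widetilde\gamma).
\]
For the finitely many remaining $n$ this holds with a larger $C$ by the Cauchy--Schwarz inequality. Together with \eqref{S bound} we obtain \eqref{uniform}.
\end{proof}

\subsection{Proof of Theorems \ref{th:general} and \ref{th:local time}}

\begin{proof}[Proof of Theorem \ref{th:general}]
Countably many values of $K,\e,\beta$ suffice, so we fix them. Put $K'=K+\|f\|_\infty$. All measures $\mu_\gamma$ with $\gamma\in\cG_K$ are supported in $[-K',K']$.

\textit{(a)} Apply Proposition \ref{prop:uniform} with $w=1$ and
\[
\psi(t,x)=\exp\big(\mathrm i\xi(4^{-n}x-f(t))\big),\qquad\xi\in4^{-n}\Z,\quad4^n\le|\xi|\le4^{n+1},
\]
see Example \ref{ex:1}. For these $\xi$ we get $|\widehat\mu_\gamma(\xi)|^2\le C4^{\e n}8^{-\alpha n}m(I)$. Since $\widehat\mu_\gamma$ has Lipschitz constant $K'm(I)$, the bound extends to all $\xi$ with $4^n\le|\xi|\le4^{n+1}$.

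\textit{(b)} Put $\theta=(3\alpha-2)/4$ and fix $\theta'\in(\beta,\theta)$. Let $\rho$ be an even Schwartz function whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Set $\rho_n(x)=4^n\rho(4^nx)$ and $\varphi=\rho_1-\rho_0$, and write
\[
F_n=\|\mu_\gamma*\rho_n\|_\infty,\qquad\Delta_n=\mu_\gamma*(\rho_{n+1}-\rho_n).
\]
The function $\kappa_n(x)=4^n\kappa(4^nx)$ satisfies $\kappa_n=\kappa_n*\rho_n$, so $\mu_\gamma*\kappa_n\le F_n$. As $\kappa$ is positive on $[-1,1]$, every interval of length $4^{-n}$ has $\mu_\gamma$-measure at most $C4^{-n}F_n$. Summing over such intervals gives
\begin{equation}\label{weight}
\int_\R(1+4^n|x-y|)^{-2}\mu_\gamma(\dd y)\le C4^{-n}F_n,\qquad x\in\R.
\end{equation}

We have
\[
\Delta_n(x)=4^n\int_I\varphi\big(4^n(x+f(t))-4^n\gamma(t)\big)\,m(\dd t).
\]
By Example \ref{ex:2}, Proposition \ref{prop:uniform} applies to the family of these integrands, divided by $C_\varphi$, with $x\in4^{-4n}\Z$ and $|x|\le K'+1$. In view of \eqref{weight} we obtain, for these $x$,
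\[
|\Delta_n(x)|^2\le C4^{2(\theta-\theta')n}\,4^n8^{-\alpha n}F_n=C4^{-2\theta'n}F_n.
\]
The Lipschitz constant of $\Delta_n$ is at most $C4^{2n}$, and $|\Delta_n(x)|\le C4^{-2n}$ for $|x|\ge K'+1$. Hence, with $d_n=C4^{-\theta'n}$,
\begin{equation}\label{recursion F}
\|\Delta_n\|_\infty\le d_n\sqrt{F_n}+d_n^2,\qquad\text{and so}\qquad\sqrt{F_{n+1}}\le\sqrt{F_n}+d_n.
\end{equation}

Let $n_0\ge0$ be minimal with $8^{-n_0}\le|I|$. Then $8^{-n_0}$ and $|I|$ are comparable, with constants depending only on $K$. By \eqref{frostman},
\[
F_{n_0}\le C4^{n_0}|I|^\alpha\le C4^{-2\theta n_0}.
\]
Starting \eqref{recursion F} at $n_0$ we find, for all $n\ge n_0$,
\[
F_n\le C4^{-2\theta'n_0},\qquad\|\Delta_n\|_\infty\le C4^{-\theta'(n+n_0)}.
\]
By Bernstein's inequality, a bounded function $u$ with spectrum in $[-8\cdot4^n,8\cdot4^n]$ satisfies $\|u\|_{C^\beta}\le C4^{\beta n}\|u\|_\infty$. Therefore the series $\mu_\gamma*\rho_{n_0}+\sum_{n\ge n_0}\Delta_n$ converges in $C^\beta$, and its sum has norm at most
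\[
C4^{(\beta-2\theta')n_0}\le C|I|^{\frac{4\theta'}3-\frac{2\beta}3}.
\]
The sum is a density of $\mu_\gamma$, because $\mu_\gamma*\rho_n\to\mu_\gamma$ in the sense of distributions. Since $4\theta/3=\alpha-2/3$, it remains to take $\theta'$ close to $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local time}]
For each $K$ use Theorem \ref{th:general}(b) with $f=0$, $\alpha=1$ and Lebesgue measure on $[-K,K]$. Every geodesic $\gamma:[s,t]\to\R$ belongs to some $\cG_K$, and so do its restrictions. Let $L_\gamma(u,\cdot)$ be the continuous density of the occupation measure of $\gamma|_{[s,u]}$. Then $L_\gamma(v,\cdot)-L_\gamma(u,\cdot)$ is the continuous density belonging to $\gamma|_{[u,v]}$, which gives \eqref{holder}. Joint continuity follows from the case $\beta=0$.
\end{proof}

\subsection{Proof of the dimension results}

We use Frostman's lemma and the mass distribution principle, see \cite{Mat}. By Lemma \ref{lem:modulus}, all geodesics are $h$-H\"older continuous for every $h\in(0,2/3)$.

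\begin{proof}[Proof of Theorem \ref{th:dimension}]
Let $D$ be an interval of length $r\le1$ and put $\delta=r^{1/h}$. Divide the domain of $\gamma$ into intervals of length $\delta$ and at most one shorter interval. Those which meet $\gamma^{-1}(D)$ are mapped into the $Cr$-neighbourhood of $D$. Since $L_\gamma$ is bounded, their number is at most $Cr/\delta$. For $\zeta>\dimH B$, the sum of the $(1-h+h\zeta)$-th powers of their lengths is thus at most $Cr^\zeta$. Applying this to the members of a cover of $B$ gives $\dimH\gamma^{-1}(B)\le1-h+h\zeta$. The upper bound follows as $h\uparrow2/3$ and $\zeta\downarrow\dimH B$.

Now let $B\subset O_\gamma$, and let $\zeta=0$ or $0<\zeta<\dimH B$. There is a probability measure $\sigma$ on a compact subset of $B$ with $\sigma(D)\le C|D|^\zeta$ for all intervals $D$. Define
\[
\nu(\dd u)=\int L_\gamma(\dd u,x)\,\sigma(\dd x).
\]
This measure is non-zero because $B\subset O_\gamma$. If $x\notin\gamma([u,v])$, then $L_\gamma(v,x)=L_\gamma(u,x)$ by continuity in $x$. Hence $\nu$ is carried by $\gamma^{-1}(B)$, and \eqref{holder} yields
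\[
\nu([u,v])\le C(v-u)^{1/3-\e}\sigma(\gamma([u,v]))\le C(v-u)^{1/3-\e+h\zeta}.
\]
So $\dimH\gamma^{-1}(B)\ge1/3-\e+h\zeta$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:salem}]
H\"older continuity gives $\dimH\gamma(E)\le\min\{1,\frac32\dimH E\}$. For each rational $\alpha\in(0,\dimH E)$ choose a non-zero measure $m$ on $E$ satisfying \eqref{frostman}, and take $f=0$. Then $\mu_\gamma$ is a non-zero measure on $\gamma(E)$. By Theorem \ref{th:general}(a), the Fourier dimension of $\gamma(E)$ is at least $\min\{1,3\alpha/2\}$. If $\alpha>2/3$, then $\mu_\gamma$ has a continuous density by part (b), and so its support contains an interval.
\end{proof}

\section{Square-root cancellation along geodesics}

Let $a_p(k)$ be the supremum of $\|R(I,z)\|_p$ over all triples satisfying (A), all dyadic intervals $I$ of order $k$ and all $z\in\R^2$. Then
\begin{equation}\label{trivial}
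a_p(k)\le2^{k/2}.
\end{equation}
By translation and shear invariance of $\cL$ and of condition (A), the supremum does not change if we only allow $I=[0,T]$ with $T=2^k$, and $z=0$. For such an interval we write $\Gamma=\Gamma(I,0)$ and
\[
\cK=T^{-2/3}\sup_{\gamma\in\Gamma}\|\gamma\|_\infty,\qquad M=\#\{\gamma|_I\mid\gamma\in\Gamma\}.
\]
By scaling, the laws of $\cK$ and $M$ do not depend on $T$. Lemmas \ref{lem:modulus} and \ref{lem:count} show that $\cK$ and $\log M$ have finite moments of all orders.

In this section $p\ge8$ is fixed, $\e=8/p$, and the constants $C$ depend only on $p$.

\subsection{Higher moments from independence}

The main step, in Section 4.3, bounds a $p$-th moment by a $2p$-th moment at a smaller scale. The following lemma makes up for this loss.

\begin{Lemma}\label{lem:moments}
Let $A\ge1$ and suppose that $a_p(i)\le A2^{\e i}$ for $0\le i\le k$. Then $a_{2p}(k)\le CA2^{\e k}$.
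\end{Lemma}

\begin{proof}
Let $I=[0,T]$ with $T=2^k$, and let $u\ge1$. A dyadic interval $J\subset I$ of order $k-i$ is said to have depth $i$. We call it \emph{bad} if some geodesic $\gamma$ on $J^+$, with both endpoints in $[-uT^{2/3},uT^{2/3}]$, satisfies
\[
Q(J,\gamma)>uA2^{\e k-\e i/2},
\]
and \emph{good} otherwise. Intervals of depth $k$ are good, since $Q\le1$ for them.

The geodesics in question are covered by at most $(3u2^i)^2$ sets $\Gamma(J,z)$. By Markov's inequality and $\e p=8$,
\[
\sum_{J\text{ of depth }i}\P[J\text{ is bad}]\le2^i\cdot9u^24^i\cdot\big(u2^{\e i/2}\big)^{-p}=9u^{2-p}2^{-i}.
\]
Whether $J$ is bad depends only on the landscape over $J^+$. Among any seven intervals of the same depth there are three for which the intervals $J^+$ have disjoint interiors. By independence, the probability that there are seven bad intervals of some common depth is at most
\[
\sum_{i\ge0}\big(9u^{2-p}2^{-i}\big)^3\le Cu^{6-3p}.
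\]

Suppose that this does not happen and that $\cK\le u$. The maximal good intervals form a partition of $I$. Each of them is $I$ itself or has a bad parent, so there are at most twelve of each depth. For $\gamma\in\Gamma$ we have $S(J,\gamma)\le S(I,\gamma)$, and hence
\[
Q(I,\gamma)\le12uA2^{\e k}\sum_{i\ge0}2^{-\e i/2}\le CuA2^{\e k}.
\]
We have shown that
\[
\P\big[R(I,0)>CuA2^{\e k}\big]\le Cu^{6-3p}+\P[\cK>u]\le Cu^{6-3p}.
\]
Since $3p-6>2p$, integration in $u$ gives the claim.
\end{proof}

\subsection{Stability under piecewise shears}

Let $b\ge4$ be a power of two, let $I=[0,T]$ and $\tau=T/b$, and put $I_j=[j\tau,(j+1)\tau]$. Let $\cJ$ be one of the four residue classes modulo $4$ in $\{0,\dots,b-1\}$. Let $-T=t_0<\dots<t_N=2T$ enumerate the endpoints of $I^+$ together with the times
\[
(j-2)\tau,\quad(j-1)\tau,\quad(j+2)\tau,\quad(j+3)\tau,\qquad j\in\cJ.
\]
Each $I_j^+$ with $j\in\cJ$ is one of the intervals $[t_{i-1},t_i]$, and consecutive ones are separated by a gap of length $\tau$.

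For $c\in\R^N$ and $x\in\R^{N+1}$ define
\[
\Phi_c(x)=\sum_{i=1}^N\Big(\cL(x_{i-1},t_{i-1};x_i,t_i)-2c_i(x_i-x_{i-1})\Big).
\]
We call a continuous path $\gamma$ on $I^+$ \emph{$c$-optimal} if its endpoints lie in $[0,T^{2/3}]$, its restriction to each $[t_{i-1},t_i]$ is a geodesic, and $(\gamma(t_i))_i$ maximizes $\Phi_c$ among all $x$ with $x_0=\gamma(t_0)$ and $x_N=\gamma(t_N)$. By \eqref{composition}, the $0$-optimal paths are precisely the elements of $\Gamma$.

\begin{Lemma}\label{lem:stability}
There is an almost surely positive random variable $\delta$, whose law depends on $b$ and $\cJ$ but not on $T$, with the following property. If $T^{1/3}\max_i|c_i|<\delta$, then every $c$-optimal path coincides on $\bigcup_{j\in\cJ}I_j$ with some element of $\Gamma$.
\end{Lemma}

\begin{proof}
Let $\delta$ be the largest number in $[0,1]$ with this property. By scaling we may take $T=1$. Suppose that $\delta=0$. Then there are vectors $c^{(n)}\to0$ and $c^{(n)}$-optimal paths $\gamma_n$, none of which coincides on $\bigcup_{j\in\cJ}I_j$ with an element of $\Gamma$.

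By \eqref{shape}, $\Phi_c(x)\to-\infty$ as $|x|\to\infty$, uniformly for bounded $c$ and $x_0,x_N\in[0,1]$. The points $\gamma_n(t_i)$ therefore stay bounded. By Lemma \ref{lem:modulus} the paths $\gamma_n$ are bounded and equicontinuous, so a subsequence converges uniformly to a path $\gamma$. Since $\cL$ is continuous, $\gamma$ is $0$-optimal, that is, $\gamma\in\Gamma$.

Fix $j\in\cJ$. On $I_j^+$ the paths $\gamma_n$ and $\gamma$ are uniformly bounded geodesics. By Lemma \ref{lem:count} and scaling, their restrictions to $I_j$ belong to a finite set. A convergent sequence in a finite set is eventually constant. Hence $\gamma_n=\gamma$ on $\bigcup_{j\in\cJ}I_j$ for large $n$ along the subsequence, a contradiction.
\end{proof}

For $\lambda\in\R^{\cJ}$ let $g=g_\lambda$ be the continuous function which equals $\lambda_j$ on $I_j^+$ for $j\in\cJ$, vanishes outside $[t_1,t_{N-1}]$, and is affine on each $[t_{i-1},t_i]$. Let $c_i$ be its slope on $[t_{i-1},t_i]$. For $t_{i-1}\le s<t\le t_i$ define
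\begin{equation}\label{sheared}
\cL^\lambda(x+g(s),s;y+g(t),t)=\cL(x,s;y,t)-2c_i(y-x)-c_i^2(t-s),
\end{equation}
and extend $\cL^\lambda$ to all $s<t$ in $I^+$ by the composition law \eqref{composition}.

\begin{Lemma}\label{lem:shear}
For each $\lambda$, the landscape $\cL^\lambda$ has the law of the restriction of $\cL$ to $I^+$. If $\eta$ is a geodesic of $\cL^\lambda$ on $I^+$ with endpoints in $[0,T^{2/3}]$, then $\eta-g$ is $c$-optimal for $\cL$.
\end{Lemma}

\begin{proof}
On each $[t_{i-1},t_i]$, the map \eqref{sheared} is a spatial translation combined with the shear in \eqref{symmetries} for the parameter $-c_i$. It preserves the law of the corresponding restriction of $\cL$. These restrictions are independent, and they determine the landscape through \eqref{composition}. This proves the first claim.

The last two terms in \eqref{sheared} are additive along partitions. Hence $\eta-g$ is a geodesic of $\cL$ on each $[t_{i-1},t_i]$. Furthermore,
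\[
\sum_{i=1}^N\cL^\lambda(x_{i-1}+g(t_{i-1}),t_{i-1};x_i+g(t_i),t_i)=\Phi_c(x)-\sum_{i=1}^Nc_i^2(t_i-t_{i-1}).
\]
Since $\eta$ is a geodesic, $x_i=\eta(t_i)-g(t_i)$ maximizes the left-hand side for the given $x_0$ and $x_N$. Finally, $g(t_0)=g(t_N)=0$.
\end{proof}

\subsection{The key estimate}

\begin{Proposition}\label{prop:step}
For each $\ell\ge2$ there is $k_0=k_0(\ell,p)$ such that
\[
a_p(k+\ell)\le C2^{4\ell/p}a_{2p}(k),\qquad k\ge k_0.
\]
The constant $C$ does not depend on $\ell$.
\end{Proposition}

\begin{proof}
We use the notation of Section 4.2 with $b=2^\ell$ and $\tau=2^k$. For a residue class $\cJ$ put
\[
S_{\cJ}(\gamma)=\bigg(\sum_{j\in\cJ}S(I_j,\gamma)^2\bigg)^{1/2},\qquad R_{\cJ}=\sup_{\gamma\in\Gamma}\frac{\big|\sum_{j\in\cJ}X(I_j,\gamma)\big|}{S_{\cJ}(\gamma)}.
\]
Since $S_{\cJ}(\gamma)\le S(I,\gamma)$, the variable $R(I,0)$ is at most the sum of the four variables $R_{\cJ}$. So we fix $\cJ$ and estimate $\|R_{\cJ}\|_p$.

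Let $\lambda_j$, $j\in\cJ$, be independent random variables with density $\kappa$, independent of $\cL$. Set $W=(1+\max_j|\lambda_j|)^2$. As $\kappa$ has moments of all orders,
\begin{equation}\label{W}
\|W\|_{30p}\le Cb^{1/p}.
\end{equation}
By (A), for every path $\gamma$ and every $j\in\cJ$,
\begin{equation}\label{comparable}
W^{-1}S(I_j,\gamma)\le S(I_j,\gamma+\lambda_j)\le WS(I_j,\gamma).
\end{equation}

\textit{Step 1: the contribution of a single interval.} Define
\[
V=\max_{j\in\cJ}\sup_{\gamma\in\Gamma}Q(I_j,\gamma),\qquad V'=\max_{j\in\cJ}\sup_{\gamma\in\Gamma}Q(I_j,\gamma+\lambda_j).
\]
Let $K\in\N$. On $\{\cK\le K\}$, the restrictions of the paths in $\Gamma$ to $I_j^+$ are covered by $(2Kb)^2$ sets $\Gamma(I_j,z)$ with deterministic $z$. On this event, $V$ is therefore bounded by a maximum of $4K^2b^3$ variables whose $L^{2p}$-norms are at most $a_{2p}(k)$. The same holds for $V'$: conditionally on $\lambda$, the functions $\psi(t,x+\lambda_j)$ and $w(t,x+\lambda_j)$ are deterministic and satisfy (A). H\"older's inequality now gives
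\begin{equation}\label{V}
\|V\|_{5p/3}+\|V'\|_{5p/3}\le2\sum_{K\ge1}(4K^2b^3)^{\frac1{2p}}a_{2p}(k)\,\P[\cK\ge K-1]^{\frac1{10p}}\le Cb^{2/p}a_{2p}(k).
\end{equation}

\textit{Step 2: cancellation for translated geodesics.} Put
\[
Y_{j,\gamma}=\frac{X(I_j,\gamma+\lambda_j)}{S_{\cJ}(\gamma)},\qquad Z=\sup_{\gamma\in\Gamma}\bigg|\sum_{j\in\cJ}Y_{j,\gamma}\bigg|.
\]
Condition on $\cL$. The supremum then runs over $M$ fixed paths $\gamma|_I$. The vectors $(Y_{j,\gamma})_\gamma$, $j\in\cJ$, are bounded and independent, and they are centered by the last requirement in (A). By \eqref{comparable} we have $\sum_j|Y_{j,\gamma}|^2\le(WV')^2$ for every $\gamma$. We apply Lemma \ref{lem:maximal} conditionally, and then H\"older's inequality:
\[
\|Z\|_{3p/2}\le C\big\|(1+\log M)^{1/2}WV'\big\|_{3p/2}\le C\big\|(1+\log M)^{1/2}\big\|_{30p}\|W\|_{30p}\|V'\|_{5p/3}.
\]
Together with \eqref{W} and \eqref{V} this yields
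\begin{equation}\label{Z}
\|WZ\|_p\le\|W\|_{3p}\|Z\|_{3p/2}\le Cb^{4/p}a_{2p}(k).
\end{equation}

\textit{Step 3: passing to the sheared landscape.} Let $R_{\cJ}^\lambda$ and $V^\lambda$ be defined like $R_{\cJ}$ and $V$, with the same triple $(\psi,w,m)$ but with $\cL^\lambda$ in place of $\cL$. By Lemma \ref{lem:shear} they have the same laws as $R_{\cJ}$ and $V$, respectively. The slopes of $g_\lambda$ satisfy
\[
T^{1/3}\max_i|c_i|\le2b^{1/3}2^{-2k/3}\max_j|\lambda_j|.
\]
Let $\cE$ be the event that the right-hand side is smaller than the variable $\delta$ of Lemma \ref{lem:stability}. For fixed $b$ we have $\P[\cE^c]\to0$ as $k\to\infty$, and this probability does not depend on $(\psi,w,m)$. Choose $k_0$ such that
\begin{equation}\label{choice}
b^{1/2}\,\P[\cE^c]^{\frac2{5p}}\le1
\end{equation}
for all $k\ge k_0$ and all four classes $\cJ$.

On $\cE$, Lemmas \ref{lem:shear} and \ref{lem:stability} show that for every geodesic $\eta$ occurring in $R_{\cJ}^\lambda$ there is $\gamma\in\Gamma$ with
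\[
\eta=\gamma+\lambda_j\quad\text{on }I_j,\qquad j\in\cJ.
\]
By \eqref{comparable} it follows that $R_{\cJ}^\lambda\le WZ$ on $\cE$. On $\cE^c$ we use the bound $R_{\cJ}^\lambda\le b^{1/2}V^\lambda$, which comes from the Cauchy--Schwarz inequality. Hence
\[
\|R_{\cJ}\|_p=\|R_{\cJ}^\lambda\|_p\le\|WZ\|_p+b^{1/2}\,\P[\cE^c]^{\frac2{5p}}\|V\|_{5p/3}.
\]
The proposition follows from \eqref{V}, \eqref{Z} and \eqref{choice}.
\end{proof}

\subsection{Proof of Theorem \ref{th:cancellation}}

Let $C_*$ be the product of the constants in Lemma \ref{lem:moments} and Proposition \ref{prop:step}. Fix $\ell\ge2$ with $C_*2^{-4\ell/p}\le1$, take $k_0=k_0(\ell,p)$, and set $A=2^{(k_0+\ell)/2}$. We show by induction that
\[
a_p(n)\le A2^{8n/p},\qquad n\ge0.
\]
For $n<k_0+\ell$ this follows from \eqref{trivial}. Let $n\ge k_0+\ell$ and assume the bound for all smaller orders. Proposition \ref{prop:step} and Lemma \ref{lem:moments}, both with $k=n-\ell$, give
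\[
a_p(n)\le C_*2^{4\ell/p}A2^{8(n-\ell)/p}\le A2^{8n/p}.
\]
Thus the theorem holds with $C_p=A$. \qed

\appendix

\section{Some facts on the directed landscape}

Apart from the properties recalled in the introduction, we quote three results on $\cL$.

\begin{Theorem}\label{th:quoted}
The directed landscape has the following properties.
\begin{enumerate}
\item[(a)] \cite[Corollary 10.7]{DOV} There is a random variable $\Xi\ge1$ with finite moments of all orders such that, for all $\mathbf u=(x,s;y,t)$,
\begin{equation}\label{shape}
\bigg|\cL(\mathbf u)+\frac{(y-x)^2}{t-s}\bigg|\le\Xi\,(t-s)^{1/3}\log^{4/3}\bigg(\frac{2(|\mathbf u|+2)}{t-s}\bigg)\log^{2/3}(|\mathbf u|+2).
\end{equation}
\item[(b)] \cite{Bha,Dau} Almost surely, for every geodesic $\gamma:[s,t]\to\R$ and all $s<s'<t'<t$, the restriction $\gamma|_{[s',t']}$ is the only geodesic between its endpoints.
\item[(c)] \cite{BGH} For each $k\ge2$, the probability that there are $k$ pairwise disjoint geodesics on $[0,1]$ with all endpoints in $[-r,r]$ is at most $r^{(k^2-1)/2+o(1)}$ as $r\to0$.
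\end{enumerate}
\end{Theorem}

The next two lemmas are known in stronger forms, see \cite{DOV,GZ1}. We derive the versions that we use from Theorem \ref{th:quoted}.

\begin{Lemma}\label{lem:modulus}
\begin{enumerate}
\item[(a)] Fix $s<t$ and $K\in\N$. There is a deterministic $C$ such that all geodesics on $[s,t]$ with endpoints in $[-K,K]$ satisfy $\|\gamma\|_\infty\le C\Xi$.
\item[(b)] For $K\in\N$ and $h\in(0,2/3)$ there is a finite random $C$ such that every $\gamma\in\cG_K$, with domain $I$, satisfies
\[
|\gamma(v)-\gamma(u)|\le C|v-u|^h+2K|v-u|/|I|,\qquad u,v\in I.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
\textit{(a)} Suppose that $Y=|\gamma(u)|\ge2K$. Apply \eqref{shape} to the three terms in the geodesic identity for the partition $s<u<t$. This gives $Y^2\le C\Xi\log^2(Y+2)\le C\Xi Y$.

\textit{(b)} For $[u,v]\subset I$ let $D=\gamma(\frac{u+v}2)-\frac12(\gamma(u)+\gamma(v))$. In the geodesic identity for the partition of $[u,v]$ at its midpoint, the parabolic terms on the two sides differ by $4D^2/(v-u)$. Hence \eqref{shape} yields $|D|\le C(v-u)^h$.

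Now interpolate $\gamma$ linearly along the successive bisections of $I$. The difference between the interpolations of steps $i$ and $i+1$ is bounded by $C(2^{-i}|I|)^h$ and has Lipschitz constant $C(2^{-i}|I|)^{h-1}$. Summing over $i$ and adding the chord of $\gamma$ gives the claim.
\end{proof}

\begin{Lemma}\label{lem:count}
For $K\in\N$ let $M_K$ be the number of distinct restrictions to $[0,1]$ of geodesics $\gamma:[-1,2]\to[-K,K]$. Then $\|\log(1+M_K)\|_q\le C_qK^2$ for every $q\ge1$. In particular, all $M_K$ are almost surely finite, and the variable $\log M$ of Section 4 has finite moments of all orders.
\end{Lemma}

\begin{proof}
Let $D$ be the largest number of pairwise disjoint geodesics on a given time interval of length $1/2$ which start in one given unit interval and end in another. Divide both unit intervals into $n$ equal parts. If $D\ge kn^2$, then $k$ of these geodesics start in the same part and end in the same part. By Theorem \ref{th:quoted}(c) and the symmetries of $\cL$,
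\[
\P[D\ge kn^2]\le n^{2-(k^2-1)/2+o(1)}.
\]
Since $k$ is arbitrary, $D$ has moments of all orders, and its law does not depend on the location of the intervals. Let $D_K$ be the largest number of pairwise disjoint geodesics with endpoints in $[-K,K]$ on any one of the time intervals $[-\frac12,0]$, $[0,\frac12]$, $[\frac12,1]$, $[1,\frac32]$. Then $\|D_K\|_q\le C_qK^2$.

Let $t\in\{0,1\}$. Two geodesics on $[-1,2]$ which differ at time $t$ are disjoint on $[t-\frac12,t]$ or on $[t,t+\frac12]$. Otherwise they would meet at interior times before and after $t$, in contradiction to Theorem \ref{th:quoted}(b). By Ramsey's theorem, any $4^n$ geodesics with distinct positions at time $t$ include $n$ which are pairwise disjoint on the same one of these two intervals. Hence the geodesics under consideration take at most $4^{D_K+1}$ values at time $t$. By Theorem \ref{th:quoted}(b) again, $\gamma|_{[0,1]}$ is determined by $\gamma(0)$ and $\gamma(1)$. So $M_K\le16^{D_K+1}$, which proves the first claim. Finally,
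\[
\|\log M\|_q\le\sum_{K\ge1}\|\log(1+M_K)\|_{2q}\,\P[\cK\ge K-1]^{\frac1{2q}},
\]
and this sum is finite by Lemma \ref{lem:modulus}(a).
\end{proof}

\section{A maximal inequality}

The following estimate is standard, see \cite{LT}.

\begin{Lemma}\label{lem:maximal}
Let $(Y_{j,i})_{1\le i\le M}$, $j=1,\dots,n$, be independent, bounded and centered random vectors in $\mathbb C^M$. Then for every $q\ge1$
\[
\E\bigg[\max_{i\le M}\Big|\sum_jY_{j,i}\Big|^q\bigg]\le C_q(1+\log M)^{q/2}\,\E\bigg[\max_{i\le M}\Big(\sum_j|Y_{j,i}|^2\Big)^{q/2}\bigg].
\]
\end{Lemma}

\begin{proof}
By symmetrization, the left-hand side is at most $2^q\E[\max_i|\sum_j\sigma_jY_{j,i}|^q]$, where the $\sigma_j$ are independent uniform signs. Condition on the $Y_{j,i}$ and put $v^2=\max_i\sum_j|Y_{j,i}|^2$. By Hoeffding's inequality for the real and imaginary parts, $\max_i|\sum_j\sigma_jY_{j,i}|$ exceeds $uv$ with probability at most $\min\{1,4M\mathrm e^{-u^2/4}\}$. Integration in $u$ completes the proof.
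\end{proof}

\begin{thebibliography}{99}

\bibitem{BCK} Y. Bakhtin, E. Cator and K. Khanin, \emph{Space-time stationary solutions for the Burgers equation}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem{BHS} R. Basu, C. Hoffman and A. Sly, \emph{Nonexistence of bigeodesics in planar exponential last passage percolation}, Comm. Math. Phys. \textbf{389} (2022).

\bibitem{BGH} E. Bates, S. Ganguly and A. Hammond, \emph{Hausdorff dimensions for shared endpoints of disjoint geodesics in the directed landscape}, Electron. J. Probab. \textbf{27} (2022).

\bibitem{Ber} S. M. Berman, \emph{Local nondeterminism and local times of Gaussian processes}, Indiana Univ. Math. J. \textbf{23} (1973).

\bibitem{Bha} M. Bhatia, \emph{Duality in the directed landscape and its applications to fractal geometry}, Int. Math. Res. Not. (2024).

\bibitem{CG} R. Catellier and M. Gubinelli, \emph{Averaging along irregular curves and regularisation of ODEs}, Stochastic Process. Appl. \textbf{126} (2016).

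\bibitem{Dau} D. Dauvergne, \emph{The 27 geodesic networks in the directed landscape}, arXiv:2302.07802.

\bibitem{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag, \emph{The directed landscape}, Acta Math. \textbf{229} (2022).

\bibitem{DSV} D. Dauvergne, S. Sarkar and B. Vir\'ag, \emph{Three-halves variation of geodesics in the directed landscape}, Ann. Probab. \textbf{50} (2022).

\bibitem{DF} A. Debussche and N. Fournier, \emph{Existence of densities for stable-like driven SDE's with H\"older continuous coefficients}, J. Funct. Anal. \textbf{264} (2013).

\bibitem{GZ1} S. Ganguly and L. Zhang, \emph{Fractal geometry of the space-time difference profile in the directed landscape via construction of geodesic local times}, arXiv:2204.01674.

\bibitem{GZ2} S. Ganguly and L. Zhang, \emph{Discrete geodesic local time converges under KPZ scaling}, arXiv:2212.09707.

\bibitem{GH} D. Geman and J. Horowitz, \emph{Occupation densities}, Ann. Probab. \textbf{8} (1980).

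\bibitem{Kah} J.-P. Kahane, \emph{Some random series of functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem{Le} K. L\^e, \emph{A stochastic sewing lemma and applications}, Electron. J. Probab. \textbf{25} (2020).

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.

\bibitem{Liu} Z. Liu, \emph{One-point distribution of the geodesic in directed last passage percolation}, Probab. Theory Related Fields \textbf{184} (2022).

\bibitem{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{MP} D. Monrad and L. D. Pitt, \emph{Local nondeterminism and Hausdorff dimension}, Seminar on Stochastic Processes 1986, Birkh\"auser, 1987.

\bibitem{Tro} H. F. Trotter, \emph{A property of Brownian motion paths}, Illinois J. Math. \textbf{2} (1958).

\end{thebibliography}

\end{document}
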